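# Exact wave packet effects and optimal bounds on lepton number violation from heavy neutrino-antineutrino oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Collider simulations of pseudo-Dirac heavy neutrinos describe decoherence by a damping parameter. This description predicts unsuppressed lepton number violation even when the mass splitting $\Delta m$ lies far below the decay width $\Gamma$. We evaluate the external wave packet amplitude at all times and for packets of any shape, and show that this enhancement does not occur. No choice of packets raises the ratio of lepton number violating to conserving events above $\Delta m^2/\Gamma^2$. After summing over the reconstructed energy, the packets only convolve the undamped oscillations with a probability density, and the damped formula is the late-time limit of this convolution. For a heavy neutrino created at a definite time, any environment that exchanges no lepton number with it increases lepton number violation by at most the factor $1+e^{-\pi\Gamma/\Delta m}$. Both bounds are optimal. We also give a simulation procedure that needs no damping parameter and discards no events.

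## 1 Introduction

Sterile neutrinos within reach of colliders can generate the light neutrino masses without tuning if an approximate lepton number-like symmetry is present. They then form pseudo-Dirac pairs, and the contributions of the two members to lepton number violation (LNV) tend to cancel [1]. Heavy neutrino-antineutrino oscillations lift this cancellation when the mass splitting $\Delta m$ is comparable to the decay width $\Gamma$ or larger [2–4].

Antusch, Hajer and Rosskopp made these oscillations accessible to Monte Carlo studies with the phenomenological symmetry protected seesaw scenario (pSPSS) [5], in which a constant damping parameter $\lambda$ represents decoherence. They later calculated $\lambda$ with external wave packets [6] and concluded that decoherence can strongly increase the ratio $R_{ll}$ of LNV to lepton number conserving (LNC) events [7]. Recent projections for hadron colliders accordingly use $R_{ll}\approx1$ for splittings above a few tens of eV, however large the width [8]. The underlying calculation relies on the Jacob-Sachs theorem [9], which holds only at late times and restricts the calculation to $\Gamma\lesssim0.1\,$eV [7]. Its extension to larger widths is stated in [8] as an assumption.

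In this work we remove the restriction to late times and find that the assumption fails. We obtain an optimal bound on LNV for arbitrary wave packets, the complete time distribution with an error bound, and optimal bounds for heavy neutrinos interacting with an environment.

Several ingredients are known. The undamped ratio was derived in [2], and the reduction of wave packet cross sections to plane wave ones is a textbook argument [10]. For light neutrinos, the relation between decoherence and classical averaging is discussed in [11–14]; see also [15] for a recent wave packet study of real and virtual propagation. The problem at hand requires control over an unstable particle whose lifetime can be far shorter than the duration of the packets, and over an LNV probability that can be extremely small.

Section 2 fixes the model and recalls the damped oscillation formula. We treat external wave packets in section 3 and a general environment in section 4. The simulation procedure is described in section 5, and consequences for collider searches are collected in section 6. Section 7 concludes. The sum over external states and the error estimates are carried out in appendices A and B.

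## 2 Pseudo-Dirac heavy neutrinos

### 2.1 Amplitudes in the pSPSS

The pSPSS contains two Majorana states $n_4$ and $n_5$ with masses $m\mp\Delta m/2$ and a common width $\Gamma$. Their couplings have equal modulus and a relative phase of $-i$, so the splitting is the only source of LNV. We consider production together with a charged lepton, followed by a semileptonic decay, and label the LNC channel by $+$ and the LNV channel by $-$. The plane wave amplitudes are

$$
\mathcal M_\pm=\mathcal H_\pm\,G_\pm(s)\,,\qquad
G_\pm=\frac{G_4\pm G_5}{2}\,,\qquad
G_i=\frac1{s-z_i}\,,\qquad
z_{4/5}=m^2\mp m\Delta m-im\Gamma\,. \tag{2.1}
$$

Here $s$ is the squared invariant mass of the decay products. The factor $\mathcal H_\pm$ contains the vertices, the spinors and the numerator of the propagator, and hence all spin correlations.

As in [5, 7, 8], we work at leading order (LO) in $\Delta m/m$ and $\Gamma/m$, where $\mathcal H_\pm$ does not depend on $\Delta m$, and we neglect the interference between identical leptons. We never expand in the widths of the wave packets or in

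$$
r=\frac{\Delta m^2}{\Gamma^2}\,. \tag{2.2}
$$

Dropping the interference between $n_4$ and $n_5$ defines the double-Majorana limit,

$$
|G_\pm|^2\to\frac{|G_4|^2+|G_5|^2}{4}=\frac{|G_+|^2+|G_-|^2}{2}\,. \tag{2.3}
$$

We denote the event numbers by $N_\pm$, so that $R_{ll}=N_-/N_+$. Following [8], $\zeta_\pm$ is the ratio of $N_\pm$ to its value in the limit (2.3). The signal of a same-sign dilepton search has to be rescaled by $\zeta_-$.

### 2.2 Damped oscillations

Without damping, the probability densities for a decay at proper time $\tau$ and their integrals are

$$
f_\pm(\tau)=\Theta(\tau)\,\Gamma e^{-\Gamma\tau}\,\frac{1\pm\cos(\Delta m\tau)}2\,,\qquad
P_\pm=\int f_\pm\,d\tau=\frac12\left(1\pm\frac1{1+r}\right). \tag{2.4}
$$

The prescription of [5, 7, 8] multiplies the cosine by $e^{-\lambda}$, which leads to

$$
\zeta_-^\lambda=1-\frac{e^{-\lambda}}{1+r}\,,\qquad
R_{ll}^\lambda=1-\frac{2}{1+(1+r)e^\lambda}\,. \tag{2.5}
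$$

For proton wave packets of width 100 nm, the results of [7] are fitted in [8] by

$$
\lambda=\frac{\Delta m^2}{\Delta m_\lambda^2}\,,\qquad \Delta m_\lambda\approx7.76\,\text{eV}\,. \tag{2.6}
$$

## 3 Heavy neutrino-antineutrino oscillations

### 3.1 External wave packets

Let $x=(t,\mathbf x)$ be the separation between the centres of the packets at the decay and production vertices. All other labels of the external states, such as central momenta and spins, are collected in $\xi$. Translating the decay products by $x$ multiplies a plane wave amplitude by $e^{-ip\cdot x}$, where $p$ is their total momentum. For packets of any shape, the amplitude therefore has the form

$$
\mathcal A_\pm(x,\xi)=\int\frac{d^4p}{(2\pi)^4}\,\Psi_\pm(p,\xi)\,G_\pm(p^2)\,e^{-ip\cdot x}\,. \tag{3.1}
$$

The function $\Psi_\pm$ is the overlap of $\mathcal H_\pm$ with the packets, and we assume that it is square integrable. With a Gaussian $\Psi_\pm$, this is the starting point of [4, 7].

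Events are counted by integrating $|\mathcal A_\pm|^2$ over $x$ and summing over the external states with a positive measure $d\xi$. Plancherel's theorem gives

$$
N_\pm=\int d\xi\,d^4x\,|\mathcal A_\pm|^2=\int ds\,W_\pm(s)\,|G_\pm(s)|^2\,,\qquad
W_\pm(s)=\int d\xi\,\frac{d^4p}{(2\pi)^4}\,\delta(s-p^2)\,|\Psi_\pm|^2\,. \tag{3.2}
$$

The packets enter only through the non-negative weight $W_\pm$. This weight multiplies the interference term and the two diagonal terms in $|G_\pm|^2$ alike.

### 3.2 Upper bound for arbitrary wave packets

The propagators in (2.1) factorise as

$$
G_+=(s-m^2+im\Gamma)\,G_4G_5\,,\qquad G_-=-m\Delta m\,G_4G_5\,. \tag{3.3}
$$

Hence, for every real $s$,

$$
\frac{|G_-|^2}{|G_+|^2}=\frac{m^2\Delta m^2}{(s-m^2)^2+m^2\Gamma^2}\le r\,. \tag{3.4}
$$

Equivalently, $|G_-|^2\le\frac r{1+r}\left(|G_+|^2+|G_-|^2\right)$. Inserting these inequalities into (3.2) and comparing with (2.3) yields

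$$
\zeta_-\le\frac{2\Delta m^2}{\Delta m^2+\Gamma^2}\,,\qquad\qquad R_{ll}\le\frac{\Delta m^2}{\Gamma^2}\,. \tag{3.5}
$$

The first bound holds for all packets and all kinematic cuts, and even for a single configuration $\xi$. The second also uses $W_+=W_-$. This equality is part of the treatment in [7], and it holds on the resonance once the decay angles are integrated over. Both bounds are optimal, since they are approached when $W_\pm$ is concentrated at $s=m^2$.

The reason for the bounds is that the two resonances overlap when $\Delta m\ll\Gamma$. Even an exact measurement of $s$ then does not identify the mass eigenstate, and the LNV amplitudes cancel at each value of $s$ separately.

The damped expressions (2.5) violate (3.5) precisely when $r<1-e^{-\lambda}$, that is, when

$$
\Gamma>\frac{\Delta m}{\sqrt{1-e^{-\lambda}}}\,. \tag{3.6}
$$

With (2.6), the right-hand side tends to $\Delta m_\lambda$ for small splittings and to $\Delta m$ for large ones. In the region (3.6), no choice of wave packets can reproduce (2.5).

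### 3.3 Integrated effect

A prompt search counts all events that pass its momentum cuts. As shown in appendix A, $W_\pm$ is then the plane wave weight averaged over the momenta of the beam particles. The outgoing packets drop out, and so do the phases of the incoming ones. Hence $W_\pm$ varies only on the scale $\Lambda$ of the hard process and the cuts.

In terms of $u=(s-m^2)/2m$ we define

$$
g_\pm(u)=2im\sqrt\Gamma\,G_\pm=\frac{i\sqrt\Gamma}{2}\left[\frac1{u+\frac{\Delta m}2+\frac{i\Gamma}2}\pm\frac1{u-\frac{\Delta m}2+\frac{i\Gamma}2}\right]. \tag{3.7}
$$

The Fourier transforms $\tilde g(\tau)=\int\frac{du}{2\pi}\,g(u)e^{-iu\tau}$ are

$$
\tilde g_+=\Theta(\tau)\sqrt\Gamma e^{-\Gamma\tau/2}\cos\frac{\Delta m\tau}2\,,\qquad
\tilde g_-=i\,\Theta(\tau)\sqrt\Gamma e^{-\Gamma\tau/2}\sin\frac{\Delta m\tau}2\,. \tag{3.8}
$$

Thus $|\tilde g_\pm|^2=f_\pm$ and $\int\frac{du}{2\pi}|g_\pm|^2=P_\pm$. For $\Gamma,\Delta m\ll\Lambda$, equation (3.2) becomes $N_\pm=\frac\pi{m\Gamma}W_\pm(m^2)P_\pm$. It follows that

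$$
\zeta_-=\frac{\Delta m^2}{\Delta m^2+\Gamma^2}\,,\qquad R_{ll}=\frac{\Delta m^2}{\Delta m^2+2\Gamma^2}\,, \tag{3.9}
$$

where the second relation again uses $W_+=W_-$ on the resonance.

The undamped result of [2] is therefore valid however strongly the packets wash out the oscillation pattern. The narrow width corrections are bounded in appendix B. They are small relative to $N_-$ itself, so they cannot hide an enhancement when $r\ll1$.

### 3.4 Oscillations at all times

To obtain the time distribution we integrate $|\mathcal A_\pm|^2$ over $\mathbf x$ only. By Plancherel's theorem, different three-momenta $\mathbf p$ then add incoherently, so we can fix $\mathbf p$. We introduce

$$
E_{\mathbf p}=\sqrt{\mathbf p^2+m^2}\,,\qquad \gamma=\frac{E_{\mathbf p}}m\,,\qquad \tau=\frac t\gamma\,,\qquad u=\gamma(E-E_{\mathbf p})\,. \tag{3.10}
$$

In these variables $G_\pm$ equals $g_\pm(u)$ times a slowly varying factor, see appendix B.

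One of the labels in $\xi$ is the energy $E_0$ reconstructed from the central momenta of the packets. We write $\xi=(u_0,\xi')$ with $u_0=\gamma(E_0-E_{\mathbf p})$. An event sample that contains the whole resonance sums over $u_0$, and its distribution in $\tau$ is

$$
n_\pm(\tau)=\int d\xi'\,du_0\,|A_\pm|^2\,,\qquad
A_\pm=\int\frac{du}{2\pi}\,\chi_\pm(u;u-u_0,\xi')\,g_\pm(u)\,e^{-iu\tau}\,. \tag{3.11}
$$

The envelope $\chi_\pm$ is $\Psi_\pm$ written in the new variables, with all smooth factors absorbed. Its second argument carries the rapid dependence on the packets and is left arbitrary. Its first argument describes how the matrix element and the shape of the envelope change with the hard kinematics.

We first evaluate this slow dependence on the resonance, $u=0$. Denoting the Fourier transform in the second argument by $\tilde\chi_\pm$, the amplitude becomes

$$
A_\pm^0=\int d\tau'\,\tilde\chi_\pm(\tau-\tau',\xi')\,\tilde g_\pm(\tau')\,e^{-iu_0(\tau-\tau')}\,. \tag{3.12}
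$$

Up to a phase, this is a Fourier transform from $\tau'$ to $u_0$. The integral of $|A^0_\pm|^2$ over $u_0$ can thus be performed with Plancherel's theorem, as for the marginals of a spectrogram [16]. The result is

$$
n_\pm^0(\tau)=w_\pm\int d\tau'\,K_\pm(\tau-\tau')\,f_\pm(\tau')\,,\qquad
K_\pm(\tau)=\frac{2\pi}{w_\pm}\int d\xi'\,|\tilde\chi_\pm(\tau,\xi')|^2\,, \tag{3.13}
$$

where $w_\pm=\int d\omega\,d\xi'\,|\chi_\pm(0;\omega,\xi')|^2$.

The kernel $K_\pm$ is non-negative and integrates to one. The separation $\tau$ of the packets is therefore the sum of a lifetime $\tau'$, distributed according to the undamped formula, and an independent random shift. The packets move events along the time axis, but never from one channel to the other. The remaining integral over $\mathbf p$ is an ordinary average over Lorentz factors.

Restoring the slow dependence changes the distribution by at most

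$$
\int d\tau\,|n_\pm-n_\pm^0|\le\delta_\pm(2+\delta_\pm)\,w_\pm P_\pm\,, \tag{3.14}
$$

with

$$
\delta_-^2=B\,\frac{\Delta m^2+\Gamma^2}{4\Lambda^2}\,,\qquad
\delta_+^2=B\left(\frac\Gamma\Lambda+\frac{\Delta m^2}{2\Lambda^2}\right). \tag{3.15}
$$

The constants $B$ and $\Lambda$ are the size and the scale of the slow variation. They are defined in (B.3), and the bound is proven in appendix B. No time threshold appears, and no relation between the lifetime and the duration of the packets is needed.

Neither (3.2) nor the step from (3.12) to (3.13) uses the form of the propagators. They hold equally for resonant amplitudes with width differences, LNV Yukawa couplings, CP violation or further heavy neutrinos, with $f_\pm$ replaced by the corresponding undamped densities.

### 3.5 Gaussian wave packets

At fixed three-momenta, the envelope of [7] is proportional to $\exp[-(E-E_0-c)^2/4\sigma_E^2]$. Here $\sigma_E$ is the combined energy width of the two vertices, and the offset $c$ does not depend on $E-E_0$. The kernel $K$ is then a centred Gaussian with standard deviation $\sigma=1/(2\gamma\sigma_E)$, and (3.13) gives

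$$
\frac{n_\pm^0(\tau)}{w_\pm}=\frac\Gamma2\left[F(\tau,\Gamma)\pm\operatorname{Re}F(\tau,\Gamma+i\Delta m)\right], \tag{3.16}
$$

where

$$
F(\tau,\kappa)=\int_0^\infty d\tau'\,K(\tau-\tau')\,e^{-\kappa\tau'}=\frac12\,e^{\kappa^2\sigma^2/2-\kappa\tau}\operatorname{erfc}\frac{\kappa\sigma^2-\tau}{\sqrt2\,\sigma}\,. \tag{3.17}
$$

The same functions describe the detector resolution in measurements of meson mixing [17, 18].

To compare with the damped formula, we complete the square,

$$
K(\tau-\tau')\,e^{-\Gamma\tau'}=e^{\Gamma^2\sigma^2/2-\Gamma\tau}\,K(\tau'-\tau+\Gamma\sigma^2)\,. \tag{3.18}
$$

For $w_+=w_-$, the oscillation probability $P^\pm_\text{osc}=n_\pm^0/(n_+^0+n_-^0)$ is therefore an average of $\frac12(1\pm\cos\Delta m\tau')$. The average is taken over a Gaussian in $\tau'$ with mean $\tau-\Gamma\sigma^2$, restricted to $\tau'>0$. The averaged function lies between zero and one, so lifting the restriction changes the result by at most the Gaussian weight of $\tau'<0$. Hence

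$$
\left|P^\pm_\text{osc}(\tau)-\frac{1\pm e^{-\lambda}\cos(\Delta m\tau-\varphi)}2\right|\le\frac12\operatorname{erfc}\frac{\tau-\Gamma\sigma^2}{\sqrt2\,\sigma}\,,\qquad
\lambda=\frac{\Delta m^2\sigma^2}2\,,\quad\varphi=\Delta m\,\Gamma\sigma^2\,. \tag{3.19}
$$

At late times we recover a constant damping quadratic in $\Delta m$ and a constant phase shift, the two effects reported in [7]. The fit (2.6) corresponds to $\sigma=\sqrt2/\Delta m_\lambda\approx36\,$nm.

The derivation also shows where the damped formula fails. It is the unrestricted average, and so it includes negative lifetimes. These carry less than half of the weight only for $\tau>\Gamma\sigma^2$. Using $\partial_\tau F=K-\kappa F$, the fraction of events in this range is

$$
\Gamma\int_{\Gamma\sigma^2}^\infty F(\tau,\Gamma)\,d\tau=\frac12\operatorname{erfc}\frac{\Gamma\sigma}{\sqrt2}+\frac12e^{-\Gamma^2\sigma^2/2}\le e^{-\Gamma^2/\Delta m_\lambda^2}\,. \tag{3.20}
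$$

For $\Gamma\gg\Delta m_\lambda$, practically no events reach the late-time regime. At typical times $|\tau|\sim\sigma$, the restricted Gaussian instead tends to $\Gamma e^{-\Gamma\tau'}$. The oscillations are then washed out to the constant $P_\pm$, whereas the damped formula washes them out towards $\frac12$.

### 3.6 Finite detectors

The relation $\partial_\tau F=K-\kappa F$ also gives the probability for an event to lie in a finite time window,

$$
P_\pm(\tau_{\min},\tau_{\max})=\frac\Gamma2\Big[I(\tau,\Gamma)\pm\operatorname{Re}I(\tau,\Gamma+i\Delta m)\Big]_{\tau_{\min}}^{\tau_{\max}}\,,\qquad
I(\tau,\kappa)=\frac{F(\tau,0)-F(\tau,\kappa)}\kappa\,. \tag{3.21}
$$

This replaces the finite detector formula of [5] and is valid for all values of $\Gamma\sigma$ and $\Delta m\,\sigma$.

Displacement cuts can increase the observed ratio [5], but only at a cost in efficiency. By (3.13), any cuts on $\tau$ and $\xi'$ amount to an acceptance $0\le a(\tau')\le1$ for the lifetime. Let $\varepsilon=\int_0^\infty a\,\Gamma e^{-\Gamma\tau'}d\tau'$ be their efficiency in the double-Majorana limit. After the cuts,

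$$
\zeta_-=\frac2\varepsilon\int a\,f_-\,d\tau'\le\frac{\Delta m^2}{2\varepsilon}\int_0^\infty a\,\tau'^2\,\Gamma e^{-\Gamma\tau'}d\tau'\le\frac r2\left[1+\left(1+\ln\frac1\varepsilon\right)^2\right]. \tag{3.22}
$$

In the last step we replaced $a$ by the step function $\Theta(\tau'-\tau_0)$ with the same efficiency, $e^{-\Gamma\tau_0}=\varepsilon$. This can only increase the integral, because $[a-\Theta(\tau'-\tau_0)](\tau'^2-\tau_0^2)\le0$. For example, a selection that keeps one event in a thousand has $\zeta_-<32\,r$ for packets of any shape.

## 4 Oscillations in an environment

External wave packets describe a heavy neutrino that propagates in vacuum. One may ask whether interactions during the propagation can provide the enhancement instead.

### 4.1 Balance equations

We work at fixed Lorentz factor and use the usual Weisskopf-Wigner description of the decay. Let $\rho\ge0$ be the joint density matrix of the undecayed heavy neutrino and an arbitrary environment. The projector $\Pi_+$ selects the states in which the heavy neutrino has the lepton number with which it was produced, and $\Pi_-=1-\Pi_+$. The evolution is of Lindblad form [19], extended by the decay and a source $\Sigma$,

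$$
\dot\rho=-i[H+V,\rho]-\frac12\{\widehat\Gamma,\rho\}+\sum_k\left(L_k\rho L_k^\dagger-\frac12\{L_k^\dagger L_k,\rho\}\right)+\Sigma\,. \tag{4.1}
$$

All operators may depend on time. Memory effects are included, since the environment is part of $\rho$. We make three assumptions:

1. The environment exchanges no lepton number with the heavy neutrino, so that $H$, $\widehat\Gamma$ and $L_k$ commute with $\Pi_\pm$. The source obeys $\operatorname{tr}\Pi_-\Sigma=0$.
2. The LNV mass term has operator norm $\|V\|\le\Delta m/2$.
3. The width operator obeys $\widehat\Gamma\ge\Gamma$.

In the pSPSS the last two conditions are equalities. As inequalities they also cover several pseudo-Dirac pairs.

Dephasing imposed directly in the mass basis does not satisfy the first assumption. An operator that distinguishes $n_4$ from $n_5$ converts neutrinos into antineutrinos, and is therefore an additional source of LNV.

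We define the populations $q_\pm=\operatorname{tr}\Pi_\pm\rho$ and the decay rates $d_\pm=\operatorname{tr}\Pi_\pm\widehat\Gamma\rho\ge\Gamma q_\pm$. When (4.1) is traced with $\Pi_\pm$, the terms containing $H$ and $L_k$ vanish, and

$$
\dot q_+=-j-d_++\operatorname{tr}\Sigma\,,\qquad \dot q_-=j-d_-\,,\qquad j=2\operatorname{Im}\operatorname{tr}(\Pi_-V\Pi_+\rho)\,. \tag{4.2}
$$

Balance equations of this type are used for neutron-antineutron conversion in nuclei [20]. The Cauchy-Schwarz inequality for $\Pi_-\rho^{1/2}$ and $V\Pi_+\rho^{1/2}$ bounds the conversion rate by

$$
|j|\le\Delta m\sqrt{q_+q_-}\,. \tag{4.3}
$$

### 4.2 Arbitrary source

Let $N_\pm(T)$ be the integral of $d_\pm$ up to the time $T$. Since $q_-$ vanishes initially,

$$
N_-(T)\le N_-(T)+q_-(T)=\int^Tj\,d\tau\le\frac{\Delta m}\Gamma\int^T\sqrt{d_+d_-}\,d\tau\le\frac{\Delta m}\Gamma\sqrt{N_+(T)N_-(T)}\,. \tag{4.4}
$$

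Hence $N_-(T)\le rN_+(T)$ at all times. The optimal bound $R_{ll}\le\Delta m^2/\Gamma^2$ of section 3.2 thus survives in every such environment, for any duration and coherence of the source.

### 4.3 Production at a definite time

According to (3.13), a source that covers the whole resonance acts as an incoherent mixture of production times. We therefore now set $\Sigma=0$, $q_+(0)=1$ and $q_-(0)=0$, and define

$$
y(\tau)=\int_0^\tau e^{\Gamma\tau'}j(\tau')\,d\tau'\,. \tag{4.5}
$$

From (4.2) and $d_\pm\ge\Gamma q_\pm$ we have $\frac{d}{d\tau}(e^{\Gamma\tau}q_\pm)\le\mp\dot y$. Integration gives

$$
0\le e^{\Gamma\tau}q_-\le y\,,\qquad 0\le e^{\Gamma\tau}q_+\le1-y\,. \tag{4.6}
$$

Together with (4.3), this implies $|\dot y|\le\Delta m\sqrt{y(1-y)}$, which is the differential inequality behind the quantum speed limit [21, 22]. Wherever $0<y<1$, the function $\arcsin\sqrt y$ thus changes at a rate of at most $\Delta m/2$. Since $y$ is continuous and starts at zero,

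$$
y(\tau)\le y_{\max}(\tau)=\sin^2\frac{\min(\Delta m\tau,\pi)}2\,. \tag{4.7}
$$

By (4.6), $q_-$ vanishes at late times. The probability of an LNV decay is therefore

$$
P_-^\text{env}=\int_0^\infty d_-\,d\tau=\int_0^\infty j\,d\tau=\int_0^\infty e^{-\Gamma\tau}\dot y\,d\tau=\int_0^\infty\Gamma e^{-\Gamma\tau}y\,d\tau\,. \tag{4.8}
$$

Inserting (4.7) and integrating by parts, we arrive at

$$
P_-^\text{env}\le\frac{\Delta m}2\int_0^{\pi/\Delta m}e^{-\Gamma\tau}\sin(\Delta m\tau)\,d\tau=\left(1+e^{-\pi\Gamma/\Delta m}\right)P_-\,. \tag{4.9}
$$

This factor is optimal. To see this, let a single pair oscillate in vacuum until $\tau=\pi/\Delta m$, when $y=1$, and then switch on $H=h\,\Pi_-$. By the Rabi formula, $1-y\le\Delta m^2/(\Delta m^2+h^2)$ at all later times. Hence $y\to y_{\max}$ for $h\to\infty$.

For $\Delta m\le\Gamma$, no environment of this class increases the LNV probability by more than $e^{-\pi}\approx4.3\,\%$. For $\Delta m\le\Gamma/10$, the relative increase is below $3\times10^{-14}$.

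## 5 Software implementation

The MadGraph patch of [5] generates events in the double-Majorana limit and draws an exponential lifetime. It then keeps each event with the oscillation probability of its channel. Half of all events are lost, and without damping an LNV event survives only with probability $P_-$.

By (3.13), the rates are fixed by $r$ alone, which permits the following procedure.

1. Generate events with on-shell heavy neutrinos as in [5]. Each channel then has the correct spin correlations.
2. Multiply the event weight by $2P_\pm$. This is the rescaling of [8] with $\lambda$ removed. Alternatively, generate the two channels separately in the proportion $P_+:P_-$.
3. Draw the lifetime $\tau'$ according to table 1. If the proposal is rejected, keep the event and draw $\tau'$ again.
4. If required, add a shift drawn from $K$. For $\sigma\approx36\,$nm it is negligible compared with the vertex resolution.

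| Channel | Proposal density | Accepted with probability | Mean acceptance |
|---|---|---|---|
| LNC | $\Gamma e^{-\Gamma\tau'}$ | $\cos^2\alpha$ | $P_+\ge\frac12$ |
| LNV, $r\ge2$ | $\Gamma e^{-\Gamma\tau'}$ | $\sin^2\alpha$ | $P_-\ge\frac13$ |
| LNV, $r<2$ | $\frac12\Gamma^3\tau'^2e^{-\Gamma\tau'}$ | $\sin^2\alpha/\alpha^2$ | $\frac1{1+r}>\frac13$ |

*Table 1: Sampling of the lifetime, with $\alpha=\Delta m\tau'/2$. The last proposal is the sum of three independent exponential variables.*

In each row, the product of the proposal density and the acceptance probability is proportional to $f_\pm$. The accepted lifetime therefore has the density $f_\pm/P_\pm$. Each channel makes up half of the generated sample, so its weighted density is $\frac12\cdot2P_\pm\cdot f_\pm/P_\pm=f_\pm$, as required. Every event is kept, and at most three proposals are needed on average for any value of $r$. These properties are established analytically; we have not run a simulation.

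## 6 Example results

### 6.1 Inverse seesaw benchmark

We use the inverse seesaw benchmark $\Delta m=m_\nu/|\boldsymbol\theta|^2$ of [5] with $m_\nu=50\,$meV, where $\boldsymbol\theta$ is the active-sterile mixing. Well above the electroweak scale, the width is

$$
\Gamma\approx\frac{|\boldsymbol\theta|^2m^3}{16\pi v^2}\,,\qquad v\approx174\,\text{GeV}\,, \tag{6.1}
$$

which is half of the width of a single Majorana neutrino [5, 23]. Table 2 compares the damped prediction with our results. They differ by up to sixteen orders of magnitude.

| $\lvert\boldsymbol\theta\rvert^2$ | $\Delta m$ | $\Gamma$ | Damped $R_{ll}^\lambda$ (2.5) | $R_{ll}$ (3.9) | Upper bound (3.5) |
|---|---|---|---|---|---|
| $10^{-2}$ | 5 eV | 0.82 GeV | 0.20 | $1.9\times10^{-17}$ | $3.7\times10^{-17}$ |
| $10^{-3}$ | 50 eV | 82 MeV | 1.0 | $1.9\times10^{-13}$ | $3.7\times10^{-13}$ |
| $10^{-4}$ | 500 eV | 8.2 MeV | 1.0 | $1.9\times10^{-9}$ | $3.7\times10^{-9}$ |
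| $10^{-6}$ | 50 keV | 82 keV | 1.0 | 0.16 | 0.37 |

*Table 2: The ratio $R_{ll}$ in the pSPSS for $m=500\,$GeV, evaluated from the analytic formulae. The damping parameter is taken from (2.6).*

A ratio $R_{ll}\ge0.1$ requires $r\ge2/9$. In this benchmark model the condition reads

$$
|\boldsymbol\theta|^2\lesssim1.1\times10^{-6}\left(\frac{m_\nu}{50\,\text{meV}}\right)^{1/2}\left(\frac{500\,\text{GeV}}m\right)^{3/2}. \tag{6.2}
$$

### 6.2 Experimental bounds and projections

The damped formula overestimates the same-sign signal by the factor

$$
\frac{\zeta_-^\lambda}{\zeta_-}=1+\frac{1-e^{-\lambda}}r\le1+\frac{\Gamma^2}{\Delta m_\lambda^2}\,. \tag{6.3}
$$

In the range $\Gamma\lesssim0.1\,$eV for which it was derived, this factor differs from one by less than $2\times10^{-4}$. Any sizeable enhancement thus stems from the extrapolation to larger widths. The reinterpretation of prompt searches in [7] and the projections for the damping-enhanced regimes in [8] have to be recomputed with (3.9).

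The $R_{ll}$ bands of [5] were drawn neglecting both the damping and the times below the Jacob-Sachs threshold. Our results show that they hold without these two reservations. Inclusive rates that do not distinguish the lepton charges are unchanged. Studies of resolvable oscillations of long-lived heavy neutrinos [24] are also unaffected, since there $\Delta m\,\sigma\ll1$ and $\Gamma\sigma\ll1$.

## 7 Conclusion

We have calculated heavy neutrino-antineutrino oscillations for external wave packets of arbitrary shape and without a late-time approximation. The packets convolve the undamped time distribution with a probability density. They can erase the oscillation pattern, but they leave the numbers of LNC and LNV events unchanged. The constant damping of the pSPSS describes only the late-time tail of this distribution and must not be used for integrated rates.

We have also derived two optimal bounds. The inequality $R_{ll}\le\Delta m^2/\Gamma^2$ holds for any source and any environment that exchanges no lepton number with the heavy neutrino. For production at a definite time, such an environment increases the LNV probability by at most the factor $1+e^{-\pi\Gamma/\Delta m}$. Both bounds assume, as the pSPSS does, that the mass splitting is the only source of LNV. Under this assumption an inclusive $R_{ll}$ of order one requires $\Delta m\gtrsim\Gamma$.

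The mass, the mixing and the splitting therefore determine the rates in the pSPSS, and the oscillations can be simulated without discarding events.

## A Sum over external states

We adapt the argument of [10, section 4.5]. Counting events irrespective of their vertex positions means that the projectors onto the outgoing packets sum to the identity. With cuts, they sum to a function $0\le C\le1$ of the outgoing momenta. In either case the sum can be evaluated in the plane wave basis, and the outgoing packets disappear. Any further selection can only reduce the event numbers.

The incoming state with impact parameter $\mathbf b$ is

$$
|\text{in},\mathbf b\rangle=\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6\sqrt{4E_1E_2}}\,\phi_1(\mathbf k_1)\,\phi_2(\mathbf k_2)\,e^{-i\mathbf b\cdot\mathbf k_2}\,|\mathbf k_1,\mathbf k_2\rangle\,. \tag{A.1}
$$

We require only that the beams move towards each other, so that the velocities obey $v_{1z}>v_{2z}$ on the support of the packets. For uniformly distributed impact parameters,

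$$
N_\pm\propto\int d^2b\,\langle\text{in},\mathbf b|\,T_\pm^\dagger\,C\,T_\pm\,|\text{in},\mathbf b\rangle\,, \tag{A.2}
$$

where $T_\pm$ is the transition operator of the channel.

Let $k_i'$ denote the momenta in the conjugate amplitude. The integral over $\mathbf b$ gives $(2\pi)^2\delta^2(\mathbf k_{2\perp}'-\mathbf k_{2\perp})$. Momentum conservation in both amplitudes gives $(2\pi)^4\delta^4(k_1'+k_2'-k_1-k_2)$. Five of these six constraints fix the transverse momenta and the total longitudinal momentum.

The last constraint fixes $E_1'+E_2'$. This is a convex function of $k_{1z}'$ with derivative $v_{1z}'-v_{2z}'$, so it takes each value at most once with positive derivative. Hence $k_i'=k_i$, and

$$
N_\pm\propto\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6}\,|\phi_1|^2|\phi_2|^2\int d\Phi\,\frac{C\,|\mathcal H_\pm|^2\,|G_\pm(s)|^2}{4E_1E_2\,(v_{1z}-v_{2z})}\,, \tag{A.3}
$$

where $d\Phi$ is the invariant phase space measure. This is the plane wave cross section averaged over the beam momenta, and comparison with (3.2) identifies $W_\pm$. Mixed initial states follow by linearity.

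## B Error estimates

**Poles at fixed three-momentum.** With $E_i^2=\mathbf p^2+z_i$ we write $G_i=a_ih_i$, where $a_i=1/(E+E_i)$ and $h_i=1/(E-E_i)$. Using $z_4-z_5=(E_4-E_5)(E_4+E_5)$, we obtain the identities

$$
G_-=(E_4+E_5)\,a_4a_5\,\frac{h_4-h_5}2\,,\qquad
G_+=\frac{a_4+a_5}2\,\frac{h_4+h_5}2+\frac{a_4-a_5}2\,\frac{h_4-h_5}2\,. \tag{B.1}
$$

The energy $E$ of the decay products is positive, so the $a_i$ vary slowly and can be absorbed into $\chi_\pm$. For $G_-$ this step is exact and leaves the cancellation between the two states intact. The last term in $G_+$ is suppressed by $\Delta m/m$ and is dropped at LO. At the same order,

$$
\gamma(E-E_{4/5})=u\pm\frac{\Delta m}2+\frac{i\Gamma}2\,, \tag{B.2}
$$

so that $h_4\pm h_5$ is proportional to $g_\pm(u)$.

**Slow variation.** We regard $\chi(u)=\chi_\pm(u;\omega,\xi')$ as a vector with norm $\|\chi\|^2=\int d\omega\,d\xi'\,|\chi|^2$. The constants $B$ and $\Lambda$ are any numbers for which

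$$
\|\chi(u)-\chi(0)\|^2\le B\,\frac{u^2}{u^2+\Lambda^2}\,\|\chi(0)\|^2 \tag{B.3}
$$

holds for all $u$. Such constants exist whenever $\chi$ is bounded, and nonzero and Lipschitz continuous at $u=0$. They are unchanged by a rescaling of $\omega$, and hence by a change of the overall duration of the envelope.

Since $\tilde g_-$ in (3.8) is continuous at $\tau=0$, Plancherel's theorem gives

$$
\int\frac{du}{2\pi}\,u^2|g_-|^2=\int_0^\infty\Gamma e^{-\Gamma\tau}\left(\frac{\Delta m}2\cos\frac{\Delta m\tau}2-\frac\Gamma2\sin\frac{\Delta m\tau}2\right)^2d\tau=\frac{\Delta m^2}8=\frac{\Delta m^2+\Gamma^2}4\,P_-\,. \tag{B.4}
$$

For the LNC channel we use $|g_+|^2\le|g_+|^2+|g_-|^2$. The right-hand side is the mean of two Lorentzians of half width $\Gamma/2$, centred at $\pm\Delta m/2$. Half widths add under convolution, so

$$
\int\frac{du}{2\pi}\,\frac{u^2\,|g_+|^2}{u^2+\Lambda^2}\le1-\frac{\Lambda(\Lambda+\Gamma/2)}{(\Lambda+\Gamma/2)^2+\Delta m^2/4}\le\frac\Gamma{2\Lambda}+\frac{\Delta m^2}{4\Lambda^2}\,. \tag{B.5}
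$$

With $P_+\ge\frac12$ and the definitions (3.15), equations (B.3) to (B.5) imply

$$
\int\frac{du}{2\pi}\,|g_\pm|^2\,\|\chi(u)-\chi(0)\|^2\le\delta_\pm^2\,w_\pm P_\pm\,. \tag{B.6}
$$

By Plancherel's theorem in $\tau$, the left-hand side equals $\|A_\pm-A_\pm^0\|^2$, where the norm now refers to the measure $d\tau\,du_0\,d\xi'$. Likewise, $\|A_\pm^0\|^2=w_\pm P_\pm$. The Cauchy-Schwarz inequality then gives

$$
\int d\tau\,|n_\pm-n_\pm^0|\le\|A_\pm-A_\pm^0\|\left(2\|A_\pm^0\|+\|A_\pm-A_\pm^0\|\right)\le\delta_\pm(2+\delta_\pm)\,w_\pm P_\pm\,, \tag{B.7}
$$

which is (3.14).

**Event numbers.** The same argument applies to the scalar function $\chi(u)=\sqrt{W_\pm(m^2+2mu)}$, extended by zero outside the physical range. It yields

$$
\left|\frac{m\Gamma\,N_\pm}{\pi\,W_\pm(m^2)\,P_\pm}-1\right|\le\delta_\pm(2+\delta_\pm)\,. \tag{B.8}
$$

Here $B$ and $\Lambda$ are those of the plane wave weight in (A.3). The double-Majorana event numbers are controlled in the same way through (2.3). This bounds the relative corrections to (3.9).
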